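# Generic isolas and large switchbacks in a bistable square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study square-symmetric, bond-centred, single-pulse equilibria of the cubic–quintic Allen–Cahn equation on $\mathbb Z^2$. Computations by Taylor and Dawes suggested that isolas are generic in this problem. We prove this for every coupling strength $0<C\le 1/10$, with no restriction on the size of the state. One snake passes through all the complete squares, and every other branch containing a stable state is an isola. Each of the $2^{N-1}$ shapes of width $N$ carries a stable state, but only $O(1.62^N)$ of them occur on the snake.

For all sufficiently small $C$, again independently of size, almost every shape has an isola of its own. The regular cell-by-cell growth expected at weak coupling fails: between consecutive large squares the snake gives up, asymptotically, at least a quarter and at most a half of its active cells.

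## 1. Introduction

An array of bistable cells can hold a finite patch in one state against a background in the other, because the edge of the patch is pinned by the lattice [1, 2]. As a parameter varies, such patches trace out either unbounded 'snakes' or closed 'isolas'; see [3] for a review. A standard model is

$$
\dot u_x=C\Delta u_x+\mu u_x+2u_x^3-u_x^5,\qquad x=(n,m)\in\mathbb Z^2, \tag{1}
$$

where $\Delta$ is the five-point Laplacian. Its equilibria are also standing-wave profiles of the discrete cubic–quintic Schrödinger equation [4].

In one dimension, equilibria are orbits of a planar map. This has led to proofs of snaking for single pulses [5] and of isolas for multi-pulses [6]. In two dimensions most of what is known is numerical. Taylor and Dawes [7] found isolas of single-pulse states and suggested that they are generic. They also found 'switchbacks', in which the norm falls for several turns of the snake. At weak coupling they expected the snake to grow regularly, filling each new row from the centre of a face to the corners. Kusdiantara and Susanto [8] approximated the folds by a one-cell equation.

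The closest rigorous result is due to Bramburger and Sandstede [9]. They start from the regular growth curve at $C=0$, cut off at a fixed size, and prove that it persists for small $C$ outside neighbourhoods of an exceptional set. That set contains the complete squares of width $N\ge3$ at $\mu=0$ and most of the squares with a partly filled row at $\mu=-1$. Their theorem therefore supplies arcs, but leaves open how the arcs are joined. Their computations indicate regular growth at small $C$, with switchbacks setting in near $C\approx0.068$.

Here we determine the global structure. Firstly, for all $0<C\le1/10$, a range which includes the value $0.1$ used in [7], one snake visits all the squares in order. Every other branch of stable states is an isola, and the snake carries an exponentially small fraction of the stable shapes (Theorem 1). Secondly, for small $C$ almost every shape has its own isola. Most patterns on the regular growth curve in fact lie on smooth closed curves with exactly four folds (Theorem 2). Thirdly, switchbacks occur for all small $C$, and their depth is proportional to the area of the patch (Theorem 3).

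Section 2 fixes notation and collects general facts. Section 3 constructs the snake. Section 4 treats isolas and switchbacks at weak coupling, and section 5 compares the results with earlier work.

## 2. Two-dimensional lattices

Throughout, $0<C\le1/10$ and $\mu<0$.

### 2.1 Symmetries and shapes

Let $X$ be the space, with the supremum norm, of real sequences on $\mathbb Z^2$ that tend to zero at infinity and are invariant under $(n,m)\mapsto(1-n,m)$ and $(n,m)\mapsto(m,n)$. Sets of cells are understood to include their symmetric images. For a cell $(n,m)$ of the quadrant $Q=\{n,m\ge1\}$, the *outer* neighbours are $(n+1,m)$ and $(n,m+1)$. The other two are *inner*.

A symmetric sequence $v$ is *monotone* if

$$
v_{n,m}\ge v_{n+1,m}\qquad(n\ge1), \tag{2}
$$

and *diagonally monotone* if in addition

$$
v_{n,m}\ge v_{n+1,m-1}\qquad(n\ge m). \tag{3}
$$

A *state* is a pair $(u,\mu)$ in which $u\in X$ is a nonzero monotone equilibrium of (1). We write $\mathcal S$ for the set of states. Evaluating (1) at the largest cell gives $\mu\ge-1$ and $u_-\le\max u\le u_+$, where $u_\pm^2=1\pm\sqrt{1+\mu}$.

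A *shape* is a finite nonempty set with monotone indicator function. Its *width* is the largest $n$ for which it contains $(n,1)$. The $2N\times2N$ square $\square_N$ has width $N$, and we put $\square_0=\emptyset$.

Suppose that a shape $\lambda$ has row lengths $\lambda_1=N,\lambda_2,\dots$ and $k$ diagonal cells in $Q$. Put

$$
a_m=\lambda_m-\lambda_{m+1}+1\quad(m<k),\qquad a_k=\lambda_k-k+1. \tag{4}
$$

This is a bijection onto the compositions $(a_1,\dots,a_k)$ of $N$, so there are $2^{N-1}$ shapes of width $N$. If $a_m\ge3$, the indicator violates (3) at $(\lambda_m-1,m+1)$. Hence at most $F_{N+1}$ of these shapes are diagonally monotone, where $F_1=F_2=1,\ F_3=2,\dots$ are the Fibonacci numbers.

### 2.2 Low, middle and high cells

Write the equilibrium equation as

$$
G(u_x)=S_x:=\sum_{y\sim x}u_y,\qquad G(t)=\frac{\alpha t-2t^3+t^5}{C},\qquad \alpha=4C-\mu\le\frac75 .
$$

The function $G$ has a local maximum at $p>0$ and a local minimum at $q>p$, where

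$$
p^2+q^2=\tfrac65,\qquad CG'(t)=5(p^2-t^2)(q^2-t^2). \tag{5}
$$

At $t=p$ and at $t=q$ we have $\alpha=6t^2-5t^4$ and $CG(t)=4t^3(1-t^2)$. In particular $p^2<1/3$. Both $p$ and $\kappa:=G(p)/p$ increase as $\mu$ decreases. Direct expansion gives

$$
G(p\tau)=G(p)\left[\frac{\tau(3-\tau^2)}2+\frac{p^2\tau(1-\tau^2)^2}{4(1-p^2)}\right]. \tag{6}
$$

A cell is *low* if $u_x<p$, *middle* if $p\le u_x\le q$, and *high* if $u_x>q$. Let $P$ be the set of high cells, and $A$ the set of *active* (middle or high) cells. Then

$$
S_x\le G(p)\quad(x\notin P),\qquad S_x\ge G(q)\quad(x\in A). \tag{7}
$$

By (6), $G(t)\ge\kappa t$ on $[0,p]$. So a low cell is at most $4/\kappa$ times its largest neighbour. If $\kappa>4$, it follows that $A\ne\emptyset$ and

$$
u_x\le\sqrt2\,(4/\kappa)^{\operatorname{dist}(x,A)} . \tag{8}
$$

If $p\le0.42$, then $q>1$ and (6) gives $G(2p)<0$. Since $S_x\ge0$,

$$
p\le0.42\quad\Longrightarrow\quad\text{no cell takes a value in }[2p,q]. \tag{9}
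$$

Part (a) of the next lemma adapts the standard argument that nodal properties persist along global branches [10].

**Lemma 1.** (a) *Both $\mathcal S$ and the set of diagonally monotone states are open and closed in the set of equilibria in $X\times(-\infty,0)$.*

(b) *In any state, the outer neighbours of a middle cell are low.*

*Proof.* Take $e=(1,0)$ and $H=\{n\ge1\}$, or $e=(1,-1)$ and $H=\{n\ge m\}$. Put $d_x=u_x-u_{x+e}$. By symmetry, $d$ vanishes on the line of cells bordering $H$. It satisfies $C\Delta d_x+c_xd_x=0$, where the divided difference $c_x$ of the nonlinearity tends to $\mu$ at infinity.

Suppose $u\neq0$ and $d\ge0$ on $H$. A zero of $d$ in $H$ would spread to its neighbours, then to all of $H$, and force $u=0$. So $d>0$ on $H$. For all nearby equilibria, $d>0$ on a large finite part of $H$ and $c_x<0$ on the rest. The equation then rules out a negative minimum of $d$ on $H$. This proves openness. Closedness follows from (2), (3) and $\max u\ge u_-$.

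For $x\in H$ we also have

$$
S_x-S_{x+e}=\sum_{y\sim x}d_y\ge0. \tag{10}
$$

Since $u_x>u_{x+e}$ and $G$ decreases strictly on $[p,q]$, the two cells cannot both be middle. This gives (b). ∎

### 2.3 Linear stability

A state is *stable* if the linearization $\mathcal L$ of (1) on $\ell^\infty(\mathbb Z^2)$ has its spectrum in the open left half-plane. No symmetry is imposed on perturbations. Since $\mathcal Lu=4u^3(1-u^2)$ and $e^{t\mathcal L}$ preserves positivity, every stable state has $\max u>1$.

Stable patterns at weak coupling are classical [1, 2]. We need a version with explicit constants.

**Lemma 2.** *At $\mu_0=2C-399/400$, every shape $\lambda$ carries a stable state $u^\lambda$ with $P=A=\lambda$.*

*Proof.* Let $r^2=21/20$. Then $G(r)=2r$ and $G(u_+)=4u_+$, with $u_+<1.21$. Also $C(G(0.3)-0.6)>0.247>2Cu_+$. On $[0,0.3]$ and on $[r,u_+]$ we have $CG'\ge2C+0.21$, so $G'\ge4.1$.

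Consider the monotone $u\in X$ with values in $[r,u_+]$ on $\lambda$ and in $[0,0.3]$ elsewhere. A cell of $\lambda$ has at least two neighbours in $\lambda$, and any other cell has at most two. We can therefore define the map

$$
u_x\mapsto G^{-1}(S_x), \tag{11}
$$

using the high branch of $G^{-1}$ on $\lambda$ and the low branch elsewhere, and it preserves these ranges. It preserves monotonicity by (10), and it is a contraction. Its fixed point is stable because $G'(u_x)\ge4.1$ at every cell. ∎

### 2.4 Branches and isolas

The right-hand side of (1) is an analytic map $\mathcal F:X\times(-\infty,0)\to X$. Its derivative $\partial_u\mathcal F$ is a compact perturbation of the invertible operator $C\Delta+\mu$, so it is Fredholm of index zero. A state is *regular* if $\partial_u\mathcal F$ is invertible.

By Lyapunov–Schmidt reduction, $\mathcal S$ is locally homeomorphic to a finite-dimensional real-analytic set. Such sets can be triangulated [11], so $\mathcal S$ is locally path connected. By an *isola* we mean a compact connected component of $\mathcal S$.

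We use the usual mod 2 degree argument in the following form.

**Lemma 3.** *Let $Z\subset\mathcal S$ be compact. Suppose that $Z$ is a neighbourhood in $\mathcal S$ of each of its points, except for finitely many regular states ('ends') near which it is one half of the local branch. Then the number of ends is even.*

*Proof.* A smooth Fredholm map of separable Banach spaces is locally proper and has dense regular values [12]. At each end $(u^i,\mu^i)$ take a small half-cylinder $\|u-u^i\|<\delta$, $0\le\pm(\mu-\mu^i)<\delta'$. Cover the rest of $Z$ by finitely many small open balls that avoid the bases of the cylinders.

The union $W$ can be chosen so that $\mathcal F$ is proper on $\overline W$ and vanishes there only on $Z$. Then $\|\mathcal F\|$ has a positive lower bound on $\overline W\setminus W$. For a small regular value $\eta$, the set $\mathcal F^{-1}(\eta)\cap W$ is a compact one-dimensional manifold with exactly one boundary point on each base. Such a manifold has an even number of boundary points. ∎

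If we delete a short open arc around a regular state of an isola, Lemma 3 shows that the two ends remain connected. Every stable state on an isola therefore lies on a simple closed curve of states.

## 3. Bifurcation structure of localized states

**Theorem 1.** *Let $0<C\le1/10$.*

(a) *One component $\Sigma$ of $\mathcal S$, the snake, is a chain $T_0\cup B_1\cup T_1\cup B_2\cup\cdots$ of connected sets. Consecutive members share exactly one state, and other pairs are disjoint. For $N\ge1$ the sets $B_N$ and $T_N$ are compact, and $A$ has width $N$ on $B_N$. The state $U_N$ shared by $B_N$ and $T_N$ is stable and has $P=A=\square_N$.*

(b) *Every other component containing a state with $\max u\ge1$ is an isola. This includes every other component containing a stable state.*

(c) *All states on $\Sigma$ are diagonally monotone. Hence at least $2^{N-1}-F_{N+1}$ of the $2^{N-1}$ stable states $u^\lambda$ of width $N$ lie on isolas.*

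The proof rests on finding a value $\mu_*$ below which the width cannot change, and at which all states can be listed.

### 3.1 A dividing value of the parameter

Define $\mu_*$ by $G(p)=12/5$, that is, by $C=\frac53p^3(1-p^2)$. At this value $p<0.42$ and $\kappa>5.7$. Moreover

$$
-\mu_*=p^2\left(6-\tfrac{20}3p-5p^2+\tfrac{20}3p^3\right).
$$

The bracket decreases on $[0,0.42]$ and is at most $6-\frac{20}{3}p$. Hence $2.8p^2\le-\mu_*<0.6$, and in particular $\mu_0<\mu_*$. From $u_+^2\le2+\mu/2$ we get $u_+\le1.415-0.49p^2$ at $\mu_*$. Therefore

$$
u_++kp<1.33+0.42k\qquad(\mu=\mu_*,\ k\ge1). \tag{12}
$$

Every cell satisfies $S_x\ge2u_x$, which is equivalent to $(u_x^2-1)^2\ge1+\mu-2C$. For $\mu\ge\mu_*$ the right-hand side exceeds $0.2$ and $q>1$, so

$$
u_x>6/5\qquad(\mu\ge\mu_*,\ x\in P). \tag{13}
$$

**Lemma 4.** (a) *On $\mathcal S\cap\{\mu\le\mu_*\}$ the width of $A$ is locally constant, and the states of a given width form a compact set.*

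(b) *On $\mathcal S\cap\{\mu\ge\mu_*\}$ the set $P$ is locally constant, and the states with a given $P\ne\emptyset$ form a compact set.*

*Proof.* (a) Suppose $u_{n,1}=p$ for some $n\ge1$, and put $t=u_{n+1,1}$. Then $5.7t\le G(t)\le p+3t$, so $t<0.4p$. The equation at $(n,1)$ now gives $(\kappa-2.4)p\le u_+$. This is false at $\mu_*$ by (12) with $k=2.4$. It stays false as $\mu$ decreases, because the left side increases and the right side decreases. So the width is locally constant, and (8) gives compactness.

(b) Local constancy follows from (9). Let $P$ have width $N$ and put $t=u_{N+1,1}$, so that $t<2p<1$. This cell is adjacent to its mirror image and to a high cell. Hence $G(t)-t>6/5$.

Suppose $\kappa\le4.2$. Then $p^2(1-p^2)\le0.105$, so $p^2\le0.12$ and $\alpha=\kappa C(6-5p^2)/(4-4p^2)<6.5C$. This gives the contradiction

$$
G(t)-t\le5.5t-20t^3+10t^5\le3.6/\sqrt{10}<6/5 .
$$

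Thus $\kappa>4.2$, and $\mu\le4C-\kappa C<-C/5$. By Lemma 1(b), $A\subset\square_{N+1}$. Compactness again follows from (8). ∎

### 3.2 States at the dividing value

**Lemma 5.** *Every state at $\mu=\mu_*$ is regular and is of one of the following kinds:*

- *$U_N$ with $N\ge1$, for which $P=A=\square_N$;*
- *$V_N$ with $N\ge0$, for which $P=\square_N$ and $A=\square_N\cup\{(N+1,1)\}$.*

*For each $N$ there is at most one state of each kind. Each $U_N$ exists, is stable and is diagonally monotone.*

*Proof.* By (7) and (13), a cell outside $P$ has at most one high neighbour. If $P$ had width $N$ and were not $\square_N$, a minimal cell of $(\square_N\setminus P)\cap Q$ would have two. So $P=\square_N$ for some $N\ge0$. By Lemma 1(b), only $(N+1,1)$ can be middle.

Call $\square_{N+1}\setminus\square_N$ the *ring*, and the complement of $\square_{N+1}$ the *exterior*. Put $t_m=u_{N+1,m}$ and $s_m=u_{N+2,m}$.

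*Bounds on the low cells.* For $0\le\tau\le1$, (5) and (6) give

$$
G(p\tau)\ge\tfrac65\tau(3-\tau^2)\ge\tfrac{20}7p\tau(3-\tau^2),\qquad
G'(p\tau)\ge\frac{3.08(1-\tau^2)}p\ge7.3(1-\tau^2). \tag{14}
$$

By (9), $G(s_1)\le2p+3s_1$. So $\tau=s_1/p$ satisfies $\frac{20}7\tau(3-\tau^2)\le2+3\tau$. This fails at $\tau=1/2$ and at $\tau=1$, and by concavity it fails in between. Hence every exterior cell is below $p/2$.

Next suppose that $t_{m-1}$ and $t_m$ are low, where $t_0=t_1$. Then $7.85s_m\le G(s_m)\le\frac32p+2s_m$, so $s_m<0.26p$. By (12), $\tau=t_m/p$ satisfies

$$
\tfrac65\tau(3-\tau^2)\le u_++(1.26+\tau)p<1.86+0.42\tau .
$$

This fails at $\tau=3/4$ and at $\tau=1$, so $t_m<3p/4$.

The only low ring cell not yet covered is $(N+1,2)$ in $V_N$. Write $t_2=p\tau$. Monotonicity gives $S_{N+1,1}-S_{N+1,2}\ge t_2-t_3$, and hence

$$
p(\tau-\tfrac34)\le\tfrac{12}5-G(t_2)\le3.6(1-\tau)^2 .
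$$

If $\tau>7/8$, then $(1-\tau)^2\ge p/28.8$, and (14) gives $G'(t_2)\ge3.08\cdot\frac{15}8/\sqrt{28.8p}>1.6$. If $\tau\le7/8$, then (14) gives $G'(t_2)>1.7$ directly.

*Uniqueness and regularity.* Give the middle cells weight $\omega=0$, and weight the others as follows.

| cell $x$ | lower bound for $G'(u_x)$ | $\omega_x$ | upper bound for $\sum_{y\sim x}\omega_y$ |
|---|---|---|---|
| high, using (13) | $17$ | $1/7$ | $16/7$ |
| low, in the ring, next to a middle cell | $1.6$ | $1$ | $1+\frac49+\frac17$ |
| any other low cell of the ring | $3.1$ | $1$ | $2+\frac89$ |
| exterior | $5.4$ | $4/9$ | $7/3$ |

Let $d\in X$ be the difference of two states of the same kind, or an element of the kernel of $\partial_u\mathcal F$. Then $\gamma_xd_x=\sum_{y\sim x}d_y$, where $\gamma_x$ is a divided difference or a derivative of $G$. On middle cells $\gamma_x\le0$. Elsewhere $\gamma_x$ obeys the tabulated bound, because $G'$ is monotone on the low and high ranges. So $\gamma_x\omega_x>\sum_{y\sim x}\omega_y$ off the middle cells.

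By symmetry $d$ is constant on the middle cells, and we may take it to be nonnegative there. The last inequality excludes a negative minimum of $d_x/\omega_x$ over the other cells, so $d\ge0$ everywhere. A middle cell is adjacent to its mirror image, so at such a cell $0\ge\gamma_xd_x\ge d_x$. Thus $d$ vanishes on the middle cells. The same argument now applies to $-d$, and $d=0$.

For $U_N$, the weight $\omega$ is a positive and uniformly strict supersolution of the linearized equation. This proves stability.

*Existence of $U_N$.* Use the map (11) with ranges $[6/5,u_+]$ on $\square_N$, $[0,p]$ on the ring and $[0,0.4p]$ on the exterior. These are preserved, because

$$
G(6/5)<12/5,\qquad u_++2.4p<G(p),\qquad 2.2p<G(0.4p).
$$

Start from $\frac65\mathbf 1_{\square_N}$. The iterates increase, and by (10) they remain diagonally monotone. Their limit is an equilibrium with $P=A=\square_N$, and it decays by (8). ∎

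### 3.3 Homoclinic snaking

*Proof of Theorem 1.* Let $B_N$ be the component of $U_N$ in $\mathcal S\cap\{\mu\le\mu_*\}$. By Lemma 4(a) it is compact and has width $N$. By Lemma 5 its only possible ends are $U_N$ and $V_{N-1}$. Lemma 3 then shows that $V_{N-1}$ exists and lies in $B_N$.

Similarly, the component $T_N$ of $U_N$ in $\mathcal S\cap\{\mu\ge\mu_*\}$ is compact, has $P=\square_N$, and has ends $U_N$ and $V_N$. Let $T_0$ be the component of $V_0$ in $\mathcal S\cap\{\mu\ge\mu_*\}$. The union $\Sigma$ of these sets is connected, open and closed. This proves (a).

The snake contains every state with $\mu=\mu_*$, so any other component lies on one side of $\mu_*$. Below $\mu_*$ it is compact by Lemma 4(a). Above $\mu_*$, a state with $\max u\ge1$ has a high cell by (9), and Lemma 4(b) applies. This proves (b).

Finally, $U_1$ is diagonally monotone, and by Lemma 1(a) so is all of $\Sigma$. The count in section 2.1 gives (c). ∎

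## 4. Weak coupling

In this section $C\le C_0$, where $C_0$ is a sufficiently small absolute constant, and all states have $\mu\le\mu_*$. Error terms refer to $C\to0$. They involve only the equations at boundedly many cells, so they are uniform over all states, whatever their size.

### 4.1 Which cells can switch

Call a cell $z$ *critical* if $|G'(u_z)|\le1000$. Since $G(p)\ge12/5$, we have $1/p=O(C^{-1/3})$. By (5) and $0\le S_z\le4\sqrt2$, a critical cell is of one of two kinds:

- It is *$p$-critical* if $u_z=p+O(C^{2/3})$. Then $S_z=G(p)+O(C^{2/3})$, so $p\asymp C^{1/3}$ and $\mu=O(C^{2/3})$.
- It is *$q$-critical* if $u_z=q+O(C)$. Then $S_z=G(q)+O(C)$, so $q=1+O(C)$ and $\mu=-1+O(C)$.

No state has critical cells of both kinds. By (7), a critical cell must nearly maximize $S$ outside $P$, or nearly minimize $S$ on $A$. We now turn this into a geometric condition.

A *corner* of a shape is one of its cells in $Q$ with both outer neighbours outside it. A *notch* is a cell of $Q$ outside the shape with both inner neighbours inside it, which forces $n,m\ge2$. The *rank* $\rho$ of $(n,m)$ is the number of the two cells $(n\pm1,m\mp1)$ that belong to the shape. A corner is *sharp* if $\rho=0$ or $\min(n,m)=1$.

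**Lemma 6.** *If $z\in Q$ is $p$-critical and $P$ has a notch $x$, then $z$ is a notch of $P$ and $\rho(z)\ge\rho(x)$.*

*Proof.* High cells equal $u_++O(C)$, and all others are below $2p$ by (9). By (7), $S_z\ge S_x-O(C^{2/3})$. So $z$ has two high neighbours and is a notch. Also $G(p)=2\sqrt2+o(1)$.

The outer neighbour $(n+1,m)$ of any notch $(n,m)$ is low, by Lemma 1(b). It has one high neighbour if $(n+1,m-1)\in P$, and none otherwise. By (6) its value is $(\tau_0+o(1))p$ in the first case and $o(p)$ in the second, where $\tau_0\in(0,1)$ solves $\tau_0(3-\tau_0^2)=1$. The other outer neighbour behaves in the same way. So at every notch

$$
S=2u_++(\tau_0\rho+o(1))\,p .
$$

Since $C^{2/3}=o(p)$, we obtain $\rho(z)\ge\rho(x)$. ∎

**Lemma 7.** *Let $z=(n,m)\in Q$ be $q$-critical.*

(a) *The cell $z$ is a corner of $A$. If $A$ has a sharp corner, then $z$ is sharp.*

(b) *If $u_z=q$ and $n,m\ge2$, then $(n-1,m+2)$ is low.*

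*Proof.* Put $\varepsilon=\sqrt C$. Since $G(u_x)$ is bounded, active cells have the form $u_x=q+\varepsilon v_x$ with $v_x=O(1)$. A low cell with $j$ active neighbours equals $j\varepsilon^2+o(\varepsilon^2)$. For bounded $v$,

$$
G(q+\varepsilon v)=G(q)+4v^2+O(\varepsilon),\qquad \varepsilon G'(q+\varepsilon v)=8v+O(\varepsilon). \tag{15}
$$

An active cell has $k\le2$ low neighbours and $S=4-k+O(\varepsilon)$. Corners are the cells with $k=2$, and $A$ has at least one. By (7), $S_z\le S_y+O(\varepsilon^2)$ for every active $y$. Hence $z$ is a corner and $G(q)=2+O(\varepsilon)$.

Active cells with $k\le1$ are high by Lemma 1(b). So (15) gives, at every active cell,

$$
v=\tfrac12\sqrt{2-k}+o(1). \tag{16}
$$

A corner $y$ with both coordinates at least 2 has $\rho$ inner neighbours with $k=0$, and $2-\rho$ with $k=1$. Therefore

$$
S_y=2q+\varepsilon\left(1+\tfrac{\sqrt2-1}2\,\rho(y)+o(1)\right). \tag{17}
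$$

Any other corner is adjacent to its mirror image and has $S_y\le2q+\varepsilon(1/\sqrt2+o(1))$. This proves (a).

For (b), suppose $(n-1,m+2)\in A$. Then $\rho(z)\ge1$, so by (a) no corner of $A$ is sharp. We shall find a corner $y$ with $S_y<S_z$.

Consider the corners $y=(n',m')$ with $(n'+1,m'-1)\notin A$. The rightmost corner is one of these. Choose the one with least $n'$. As it is not sharp, $n',m'\ge2$ and $(n'-1,m'+1)\in A$. Moreover $(n'-1,m'+2)\notin A$, since otherwise the top cell of column $n'-1$ would contradict the choice of $y$. We have $\rho(y)=1$, and (17) then forces $\rho(z)=1$.

The active cells near $z$ and $y$ have the following values of $k$.

| offset | $(0,0)$ | $(0,-1)$ | $(-1,0)$ | $(-1,-1)$ | $(-2,0)$ | $(0,-2)$ | $(-1,1)$ |
|---|---|---|---|---|---|---|---|
| from $z$ | 2 | 1 | 0 | 0 | 0 | 0 or 1 | 1 |
| from $y$ | 2 | 1 | 0 | 0 | 0 | 0 or 1 | 2 |

Write $\delta(a,b)=u_{z+(a,b)}-u_{y+(a,b)}$. Subtract the equations at offset $(0,-1)$, and then those at offset $(-1,0)$. The mean value theorem, with (15) and (16), gives

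$$
\delta(0,-1)\ge\frac{\varepsilon^2}4\left(\frac12-\frac1{\sqrt2}\right)+o(\varepsilon^2),\qquad
\delta(-1,0)=\frac{\varepsilon^2}{8\sqrt2}+o(\varepsilon^2).
$$

For both $z$ and $y$, the low cells at offsets $(1,0)$ and $(0,1)$ have one and two active neighbours respectively. So $\delta(1,0)$ and $\delta(0,1)$ are $o(\varepsilon^2)$. Adding the four terms,

$$
S_z-S_y\ge\frac{\varepsilon^2}8\left(1-\frac1{\sqrt2}\right)+o(\varepsilon^2)>0 .
$$

But $S_z=G(q)\le S_y$ by (7), a contradiction. ∎

### 4.2 Isolas

Given a shape $\lambda$, form $\lambda^+$ by adding its notches of positive rank, and $\lambda^-$ by removing its sharp corners. Call $\lambda$ *locked* if both of the following hold:

- some cell is a notch of positive rank of both $\lambda$ and $\lambda^-$;
- some cell is a sharp corner of both $\lambda$ and $\lambda^+$.

The shapes on the regular growth curve of [7, 9] are

$$
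\lambda(N,L)=\square_{N-1}\cup\{(N,m):1\le m\le L\}.
$$

**Theorem 2.** *Let $0<C\le C_0$.*

(a) *If $\lambda$ is locked, then $u^\lambda$ lies on an isola that contains no $u^{\lambda'}$ with $\lambda'\ne\lambda$. The proportion of shapes of width $N$ that are not locked is at most $(255/256)^{\lfloor(N-1)/8\rfloor}$.*

(b) *If $2\le L\le N-4$, then $\lambda(N,L)$ is locked. Its isola is a smooth simple closed curve with exactly four folds, all nondegenerate.*

*Proof.* (a) Let $R$ be the closed set of states with $\mu\le\mu_*$ and

$$
u\ge q\ \text{ on }\lambda^-,\qquad u\le q\ \text{ off }\lambda,\qquad u\ge p\ \text{ on }\lambda,\qquad u\le p\ \text{ off }\lambda^+. \tag{18}
$$

It contains $u^\lambda$. We show that it is open.

If no cell of a state in $R$ equals $q$, then $\lambda^-\subset P\subset\lambda$, so $P$ has a notch of positive rank. By (9) and Lemma 5 this excludes $\mu=\mu_*$.

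Suppose that a state in $R$ has a $p$-critical cell $z$. Then no cell equals $q$, and by Lemma 6 the cell $z$ is a notch of $P$ of positive rank. It is therefore not a sharp corner of $\lambda$, so it is not in $\lambda\setminus P$. Hence $z\in\lambda^+\setminus\lambda$.

Suppose instead that it has a $q$-critical cell $z$. Then no cell equals $p$, so $\lambda\subset A\subset\lambda^+$ and $A$ has a sharp corner. By Lemma 7(a), $z$ is a sharp corner of $A$. It is therefore not a notch of $\lambda$ of positive rank. Hence $z\in\lambda\setminus\lambda^-$.

It follows that all the inequalities defining $R$ are strict on $R$. So $R$ is open as well as closed, and by Lemma 4(a) the component of $u^\lambda$ is an isola. On it $P\subset\lambda\subset A$, which excludes every other $u^{\lambda'}$.

To count locked shapes, suppose that the composition (4) has consecutive parts $1,1,4,1$ before its last part. Then for some $m$

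$$
\lambda_{m-2}=\lambda_{m-1}=\lambda_m,\qquad\lambda_{m+1}=\lambda_{m+2}=\lambda_m-3 .
$$

The notch $(\lambda_m-2,m+1)$ and the corner $(\lambda_m,m)$ show that $\lambda$ is locked. Now encode a composition by the binary word of length $N-1$ that marks its partial sums. These parts occur whenever the word contains $11100011$. Considering disjoint blocks of length eight gives the stated bound.

(b) Up to symmetry, the only notch of $\lambda(N,L)$ is $(N,L+1)$, and its only sharp corner is $(N-1,N-1)$. The condition $2\le L\le N-4$ ensures that they lock the shape. By the proof of (a), the critical cells of any state on the isola form at most one symmetry orbit $\mathcal O$.

Let $\phi\ne0$ lie in the kernel of $\partial_u\mathcal F$ at such a state. Off $\mathcal O$ we have $|\phi_x|\le0.004\max_{y\sim x}|\phi_y|$. So $\mathcal O$ is nonempty, the kernel is one-dimensional, and we may take $\phi=1$ on $\mathcal O$. Then

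$$
\sum_{x\notin \mathcal O}|\phi_x|\le|\mathcal O|\sum_{j\ge1}4j\,(0.004)^j<\frac{|\mathcal O|}{50}.
$$

The range of $\partial_u\mathcal F$ is the annihilator of $\phi$. Put

$$
a=\sum_xu_x\phi_x,\qquad b=\sum_x(20u_x^3-12u_x)\phi_x^3 .
$$

If $a\ne0$, the implicit function theorem makes $\mathcal S$ a smooth curve near the state, parametrized by the value of $u$ on $\mathcal O$. Differentiating twice gives $\mu'=0$ and $\mu''=b/a$.

In the $q$-critical case each cell of $\mathcal O$ contributes $1+o(1)$ to $a$ and $8+o(1)$ to $b$. Elsewhere $u\le\sqrt2$ and $|20u^3-12u|\le40$. So $a,b>0$.

In the $p$-critical case these contributions are $(1+o(1))p$ and $-(12+o(1))p$. Other cells outside $P$ have $u<2p$ and $|20u^3-12u|\le24p$. On $P$ we have $1/G'=O(C)$, so $\sum_P|\phi_x|=O(C)=o(p)$. So $a>0>b$.

The isola is thus a compact connected one-dimensional manifold, that is, a circle. Its folds are nondegenerate maxima of $\mu$ near $0$, alternating with nondegenerate minima near $-1$. Between consecutive folds it crosses $\mu=-1/2$ once.

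At $\mu=-1/2$ every cell is within $O(C)$ of $0$, $u_-$ or $u_+$, where $|G'|>4$. A state there is therefore determined by the pair $(P,A)$, with $P\in\{\lambda^-,\lambda\}$ and $A\in\{\lambda,\lambda^+\}$. An arc in $\mu\ge-1/2$ preserves $P$, so its two ends differ in $A$. An arc in $\mu\le-1/2$ preserves $A$, so its ends differ in $P$. The crossings must then form the cycle

$$
(\lambda,\lambda)\to(\lambda,\lambda^+)\to(\lambda^-,\lambda^+)\to(\lambda^-,\lambda)\to(\lambda,\lambda),
$$

and there are exactly four folds. ∎

### 4.3 Switchbacks

The snake joins $U_{N-1}$, with $4(N-1)^2$ active cells, to $U_N$, with $4N^2$. Theorem 2(b) closes the direct route once $N\ge6$. Lemma 7(b) shows how far the snake must retreat instead.

**Theorem 3.** *Let $0<C\le C_0$ and $N\ge2$. Every path of states from $U_{N-1}$ to $U_N$ contains a state of $B_N$ with $|A|\le3N^2$. Every state of $B_N$ has $|A|\ge2N(N+1)$.*

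*Proof.* By Theorem 1(a), the path contains a subpath in $B_N$ from $V_{N-1}$ to $U_N$. Let $K$ be the integer nearest to $(2N+1)/8$, and put

$$
c_k=(N+1-k,\,2k),\qquad1\le k\le K .
$$

Since $K\le(N+2)/4$, these cells satisfy $2\le m\le n\le N$. They are all high at $U_N$.

Suppose that $c_{k+1}$ is active along the whole subpath. By Lemma 7(b), $c_k$ never takes the value $q$, so it stays high. By induction, if $c_K$ were always active then so would be $c_1=(N,2)$. But $(N,2)$ is low at $V_{N-1}$. Hence $c_K$ is low at some state of the subpath.

That state is diagonally monotone by Theorem 1(c). So every $(n,m)\in Q$ with $n\ge N+1-K$ and $n+m\ge N+1+K$ is low. There are $K(N-2K+1)+K(K-1)/2$ such cells in $[1,N]^2$. Their reflections in the diagonal are also low, and the two sets share at most $K^2$ cells. The number of low cells in $[1,N]^2$ is therefore at least

$$
K(2N+1-4K)=\frac{(2N+1)^2-(2N+1-8K)^2}{16}\ge\frac{(2N+1)^2-9}{16}\ge\frac{N^2}4 .
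$$

As $A\subset\square_N$, this gives $|A|\le3N^2$.

For the lower bound, $(N,1)$ is active throughout $B_N$. By (2) and (3), so is every cell of $Q$ with $n+m\le N+1$. ∎

The retreat is also visible in the measure $M^2=u_+^{-2}\sum_x u_x^2$ used in [7]. By (8), $M^2\le|A|+O(N)$ on $B_N$. At $U_N$ the deficit $w=u_+-u$ satisfies $17w_x\le\sum_{y\sim x}w_y$ on $\square_N$, so it decays geometrically away from the edge and $M^2=4N^2+O(N)$. Between consecutive squares, $M^2$ therefore falls by at least $N^2-O(N)$.

## 5. Summary

For $0<C\le1/10$, the stable bond-centred single-pulse states of (1) lie on one snake and infinitely many isolas. The snake passes through every complete square, but it carries an exponentially small proportion of the shapes. For small $C$ there are at least $(1-o(1))2^{N-1}$ distinct isolas of width $N$. Each new layer of a large square is then reached only after a switchback that removes, asymptotically, between a quarter and a half of the patch.

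These results prove the genericity of isolas proposed by Taylor and Dawes [7]. They also show what happens at most of the exceptional points of Bramburger and Sandstede [9]. The snake does connect across the complete squares, through the sets $T_N$. It does not connect across the partly filled rows with $2\le L\le N-4$. The corner cell $(N-1,N-1)$, identified in [9] as the obstacle to a proof, always folds first.

This contradicts the regular growth at small $C$ inferred numerically in [7, 9], although it is consistent with the theorem in [9]. By (17), the competing thresholds differ in $\mu$ by only about $0.2\,C^{3/2}$, so a continuation code could plausibly step from one branch to another. The use of the extrema of a one-cell function to locate folds comes from [8, 9]. The additional step here is to compare competing cells through the exact inequalities (7).

We have not made $C_0$ explicit, found the exact limiting depth of the switchbacks, or shown that all isolas are smooth curves. Site-centred states and other nonlinearities, which the local theory of [9] covers, are not treated.

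## References

[1] J. P. Keener, Propagation and its failure in coupled systems of discrete excitable cells, *SIAM J. Appl. Math.* 47 (1987) 556–572.

[2] R. S. MacKay, J.-A. Sepulchre, Multistability in networks of weakly coupled bistable units, *Physica D* 82 (1995) 243–254.

[3] J. J. Bramburger, D. J. Hill, D. J. B. Lloyd, Localized patterns, *SIAM Rev.* 68 (2026) 217–292.

[4] C. Chong, R. Carretero-González, B. A. Malomed, P. G. Kevrekidis, Multistable solitons in higher-dimensional cubic–quintic nonlinear Schrödinger lattices, *Physica D* 238 (2009) 126–136.

[5] J. J. Bramburger, B. Sandstede, Spatially localized structures in lattice dynamical systems, *J. Nonlinear Sci.* 30 (2020); arXiv:2203.11346.

[6] J. J. Bramburger, Isolas of multi-pulse solutions to lattice dynamical systems, *Proc. Roy. Soc. Edinburgh A* 151 (2021); arXiv:2004.03578.

[7] C. Taylor, J. H. P. Dawes, Snaking and isolas of localised states in bistable discrete lattices, *Phys. Lett. A* 375 (2010) 14–22; arXiv:0910.0294.

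[8] R. Kusdiantara, H. Susanto, Snakes in square, honeycomb and triangular lattices, *Nonlinearity* 32 (2019); arXiv:1911.04416.

[9] J. J. Bramburger, B. Sandstede, Localized patterns in planar bistable weakly coupled lattice systems, *Nonlinearity* 33 (2020); arXiv:2203.11347.

[10] T. J. Healey, H. Kielhöfer, Symmetry and nodal properties in the global bifurcation analysis of quasi-linear elliptic equations, *Arch. Rational Mech. Anal.* 113 (1991) 299–311.

[11] S. Łojasiewicz, Triangulation of semi-analytic sets, *Ann. Scuola Norm. Sup. Pisa* 18 (1964) 449–474.

[12] S. Smale, An infinite dimensional version of Sard's theorem, *Amer. J. Math.* 87 (1965) 861–866.
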